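# An elementary proof of the Oikhberg–Pisier theorem on the "maximal" tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikhberg and Pisier proved that the tensor product $E_1\otimes_\mu E_2$ of two operator spaces, defined by commuting complete contractions, is completely isometric to $E_1\otimes_hE_2+E_2\otimes_hE_1$. We derive this from the definitions, using the scalar Hahn–Banach theorem once and some linear algebra. No representation, extension or factorization theorem for operator spaces is needed. The two Haagerup terms appear as the off-diagonal blocks of a single matrix product.

2020 AMS Classification Numbers: 46L07, 47L25, 46M05.

---

The maximal $C^*$-norm of a tensor is found by testing it against all pairs of commuting representations. In [OP], Oikhberg and Pisier studied the analogous norm for operator spaces, with complete contractions in place of representations. Their main theorem identifies it with the symmetrized Haagerup norm (see also [P, Chapter 5]).

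They gave two proofs. The shorter one argues by duality, which tacitly relies on Ruan's theorem [Ru] to represent a quotient on a Hilbert space. It then applies the factorization theorem for completely bounded bilinear maps [CS, PaS] twice, and combines the two factorizations in $3\times3$ matrices. The other proof uses the same factorization theorem, together with free products and the theorem of [BRS] on quotients of operator algebras. We know of no earlier proof that avoids this theory.

Here we decompose the given tensor directly. The method comes from function theory: it is Agler's separation argument, followed by his "lurking isometry" [A]. Our closest model is the version with finite matrices due to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [GKVW]. Related work includes [J] on finite-dimensional operator spaces, [K] and [HW] on nilpotent tuples, and [E], which obtains the finite-dimensional case of [CS] from convex duality. None of these results is assumed below. Our contribution is to run the method in an algebra where $E_1$ and $E_2$ have square zero, and to observe that the resulting formula is exactly the decomposition sought in [OP].

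We first fix the notation. Let $E_1,E_2$ be arbitrary operator spaces. The symbol $\otimes$ denotes the algebraic tensor product, and ${}^t(y\otimes x)=x\otimes y$. Linear maps act on matrices entry by entry, and rectangular matrices are normed by padding them with zeros.

For linear maps $\sigma_i\colon E_i\to B(H)$, put $\sigma_1\cdot\sigma_2(x\otimes y)=\sigma_1(x)\sigma_2(y)$. For $u\in M_n(E_1\otimes E_2)$, let
$$\|u\|_\mu=\sup\|\sigma_1\cdot\sigma_2(u)\|_{B(H^n)},$$
the supremum being taken over all $H$ and all complete contractions $\sigma_1,\sigma_2$ whose ranges commute. The Haagerup norm of a matrix $v$ over $E_1\otimes E_2$ is
$$\|v\|_h=\inf\{\|a\|\,\|b\| : v=a\odot b\},\qquad (a\odot b)_{ij}=\sum_k a_{ik}\otimes b_{kj},$$
where $a$ and $b$ are finite matrices over $E_1$ and $E_2$. The corresponding completions are $E_1\otimes_\mu E_2$ and $E_1\otimes_hE_2$. Finally, let
$$X=(E_1\otimes_hE_2)\oplus_1(E_2\otimes_hE_1).$$
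By definition, the norm of $v\oplus w$ in $M_n(X)$ is the supremum of $\|\varphi_1(v)+\varphi_2(w)\|$ over all complete contractions $\varphi_1,\varphi_2$ from the two summands into a common $B(H)$.

The statement to be proved is the following.

**Theorem 1.** ([OP]) *The map $Q(v\oplus w)=v+{}^tw$ extends to a complete metric surjection from $X$ onto $E_1\otimes_\mu E_2$. That is, for every $n$ it maps the open unit ball of $M_n(X)$ onto that of $M_n(E_1\otimes_\mu E_2)$.*

*Moreover, an element $u\in E_1\otimes E_2$ satisfies $\|u\|_\mu<1$ if and only if $u=v+{}^tw$ for some $v\in E_1\otimes E_2$ and $w\in E_2\otimes E_1$ with $\|v\|_h+\|w\|_h<1$.*

**Remark.** One half is immediate. If $\sigma_1,\sigma_2$ are complete contractions with commuting ranges, then
$$\sigma_1\cdot\sigma_2(a\odot b)=\sigma_1(a)\sigma_2(b),\qquad \sigma_1\cdot\sigma_2\big({}^t(b\odot a)\big)=\sigma_2(b)\sigma_1(a).$$
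Thus $(\sigma_1\cdot\sigma_2)\circ Q$ is completely contractive on each summand of $X$, and hence on $X$. So $Q$ extends to a complete contraction, and in particular $\|v+{}^tw\|_\mu\le\|v\|_h+\|w\|_h$.

For the other half, we make
$$P=\mathbb C\oplus E_1\oplus E_2\oplus(E_1\otimes E_2)$$
into a commutative unital algebra by the rules
$$xy=yx=x\otimes y,\qquad xx'=yy'=0\qquad(x,x'\in E_1,\ y,y'\in E_2).$$
It is graded, with $E_1\oplus E_2$ in degree one, $E_1\otimes E_2$ in degree two, and nothing in higher degrees. We put no norm on $P$. Call a matrix over $P$ *admissible* if it has the form
$$z=\begin{pmatrix}a&0\\0&b\end{pmatrix},$$
where $a$ and $b$ are square matrices of norm at most one over $E_1$ and $E_2$ respectively. Either block may be absent.

**Theorem 2.** *Let $u\in M_n(E_1\otimes E_2)$ with $\|u\|_\mu<1$. Then there are an admissible matrix $z$ and contractive scalar matrices $\alpha,\beta,\gamma$ such that, as matrices over $P$,*
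$$u=\alpha\, z\,\beta\, z\,\gamma .$$

**Proof.** We view a matrix $p\in M_{r,n}(P)$ as a column of $r$ rows $p_1,\dots,p_r\in P^n$. For a linear form $\ell\colon P^n\to\mathbb C$, put
$$\ell(p)=(\ell(p_i))_{i\le r}\in\mathbb C^r,\qquad [p](\ell)=\sum_i|\ell(p_i)|^2 .$$
Let $V$ be the real vector space spanned by the functions $[p]$, with the pointwise order, and let $I$ be the identity matrix of $M_n(P)$. For $g\in V$, define
$$N(g)=\inf\{t\ge0 :\ g\le t[I]+[zp]-[p]\ \text{ for some } p \text{ and some admissible } z\}.$$
The functions $[zp]-[p]$ form a convex cone. Indeed, one can rescale $p$, and to add two of them one uses the blocks $a\oplus a'$, $b\oplus b'$ and stacks the rows of $p,p'$ accordingly. Hence $N$ is increasing and sublinear. By its definition,
$$N(-[p])=0,\qquad N([zp]-[p])=0,\qquad N([I])\le1. \tag{1}$$

Let us check that $N$ is finite. For $\xi,\eta\in P^n$ we have $[\xi+\eta]\le2[\xi]+2[\eta]$. By (1), $N([x\xi])\le N([\xi])$ for $x$ in the unit ball of $E_1$ or $E_2$. So the rows $\xi$ with $N([\xi])<\infty$ form a $P$-submodule of $P^n$. It contains the rows of $I$, and is therefore all of $P^n$. Every $g\in V$ is dominated by a finite sum of functions $[\xi]$, so $N(g)<\infty$.

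By the Hahn–Banach theorem, there is a linear form $f\colon V\to\mathbb R$ with $f\le N$ and $f([u])=N([u])$. Extend $f$ complex-linearly to $V+iV$. By polarization this space contains the function $\ell\mapsto\ell(\xi)\overline{\ell(\eta)}$, and we let $\langle\xi,\eta\rangle$ be the value of $f$ on it. This sesquilinear form on $P^n$ is positive semidefinite by (1). Let $H$ be the Hilbert space obtained by dividing out its null space and completing. Each $p\in M_{r,n}(P)$ defines a vector of $H^r$ with $\|p\|_{H^r}^2=f([p])$, and (1) gives
$$\|zp\|_{H^r}\le\|p\|_{H^r},\qquad \|I\|_{H^n}\le1 .$$
Taking $z=a$, and then $z=b$, we see that multiplication on $P^n$ induces complete contractions $\sigma_i\colon E_i\to B(H)$. Their ranges commute because $P$ is commutative. The operator $\sigma_1\cdot\sigma_2(u)$ sends the vector $I$ to the vector $uI=u$. Therefore
$$N([u])=f([u])=\|\sigma_1\cdot\sigma_2(u)\,I\|_{H^n}^2\le\|u\|_\mu^2<1 .$$
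By the definition of $N$, there are $p\in M_{r,n}(P)$ and an admissible $z\in M_r(P)$ such that
$$[u]+[p]\le[I]+[zp]. \tag{2}$$

Inequality (2) says that, as $\ell$ varies, the rule
$$\ell(I)\oplus\ell(zp)\longmapsto\ell(u)\oplus\ell(p)$$
is a well-defined linear contraction on a subspace of $\mathbb C^n\oplus\mathbb C^r$. Extend it by zero on the orthogonal complement, and let $\begin{pmatrix}\delta&\alpha\\ \gamma&\beta\end{pmatrix}$ be its matrix. Since linear forms separate the points of $P^n$,
$$u=\delta+\alpha zp,\qquad p=\gamma+\beta zp .$$
Substitute the second equation twice into the first. Terms of degree three or more vanish, so
$$u=\delta+\alpha z\gamma+\alpha z\beta z\gamma .$$
The three summands have degrees $0$, $1$ and $2$, while $u$ is homogeneous of degree $2$. Hence $u=\alpha z\beta z\gamma$. ∎

**Proof of Theorem 1.** Let $u\in M_n(E_1\otimes E_2)$ with $\|u\|_\mu<1$, and factor it as in Theorem 2. Split $\beta$ into blocks $\beta_{ij}$ matching those of $z=a\oplus b$. The matrices
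$$s=(a\beta_{12})\odot b,\qquad s'=(b\beta_{21})\odot a$$
have norm at most one over $E_1\otimes_hE_2$ and $E_2\otimes_hE_1$ respectively. Regard both as matrices over $X$. Since $a\beta_{11}a=0$ and $b\beta_{22}b=0$,
$$z\beta z=\begin{pmatrix}0&a\beta_{12}b\\ b\beta_{21}a&0\end{pmatrix}=Q\begin{pmatrix}0&s\\ s'&0\end{pmatrix}.$$
Thus $u=Q(\hat u)$, where
$$\hat u=\alpha\begin{pmatrix}0&s\\ s'&0\end{pmatrix}\gamma\in M_n(X). \tag{3}$$
Applying a pair of complete contractions $\varphi_1,\varphi_2$ turns (3) into a product of three contractions. So $\|\hat u\|\le1$. By homogeneity, every $u\in M_n(E_1\otimes E_2)$ with $\|u\|_\mu<t$ has a preimage of norm at most $t$.

Now let $u$ be any element of the open unit ball of $M_n(E_1\otimes_\mu E_2)$. By density, $u=\sum_ju_j$ with $u_j\in M_n(E_1\otimes E_2)$, $\|u_j\|_\mu<t_j$ and $\sum_jt_j<1$. Summing the preimages of the $u_j$ gives a preimage of $u$ of norm less than one. Together with the Remark above, this proves the first assertion.

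Finally, let $n=1$. Then $\alpha=(\alpha_1\ \alpha_2)$ is a row and $\gamma$ is a column with blocks $\gamma_1,\gamma_2$. Formula (3) gives $u=v+{}^tw$ with the algebraic tensors $v=\alpha_1s\gamma_2$ and $w=\alpha_2s'\gamma_1$. By the Cauchy–Schwarz inequality,
$$\|v\|_h+\|w\|_h\le\|\alpha_1\|\,\|\gamma_2\|+\|\alpha_2\|\,\|\gamma_1\|\le\|\alpha\|\,\|\gamma\|\le1 .$$
Applying this to $u/t$, where $\|u\|_\mu<t<1$, gives a decomposition of $u$ with $\|v\|_h+\|w\|_h<1$. The converse was noted in the Remark. ∎

**Remark.** The number of factors plays no role in the proof of Theorem 2. For $d$ spaces, take $P=\bigotimes_{i\le d}(\mathbb C\oplus E_i)$ with $E_iE_i=0$, and call $z=a_1\oplus\dots\oplus a_d$ admissible when each $a_i$ is a contractive square matrix over $E_i$. Define $\|\cdot\|_\mu$ by $d$-tuples of complete contractions with mutually commuting ranges. The same proof, with $d$ substitutions at the end, shows that every $u\in M_n(E_1\otimes\dots\otimes E_d)$ with $\|u\|_\mu<1$ can be written as
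$$u=\alpha z(\beta z)^{d-1}\gamma$$
with contractive scalar matrices $\alpha,\beta,\gamma$.

Conversely, such a product has $\|u\|_\mu\le1$. To see this, replace $z$ by $\bigoplus_i\lambda_i\sigma_i(a_i)$ with $|\lambda_i|=1$. The result is a contraction-valued polynomial on the torus, and its coefficient of $\lambda_1\cdots\lambda_d$ is $\sigma_1\cdot\ldots\cdot\sigma_d(u)$. The case $d=2$ is special only in that $z\beta z$ has just two nonzero blocks, one for each order of the factors. Several factors are also discussed in [OP], and we claim no priority for this extension.
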